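\documentclass{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}

\title[Hessian quotient equations with periodic sources]{Failure of the periodic Liouville theorem for Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caffarelli and Li proved that an entire convex solution of the Monge--Amp\`ere equation with a periodic source is a quadratic polynomial plus a periodic function. We show that this fails for the Hessian quotient equation $S_k(D^2u)/S_l(D^2u)=g$ whenever $2\le l<k\le n$ and $k\ge4$. For an explicit positive analytic periodic source, we construct a smooth convex entire solution of quadratic growth that is not asymptotic to a quadratic polynomial along any sequence of scales. When $l\ge4$, the source can be arbitrarily close to $1$ in every $C^m$ norm. The construction combines a subsolution with cusps along two planes and a reflection argument that controls the solution where the subsolution is not available.
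\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:introduction}

We consider entire solutions of the Hessian quotient equation
\begin{equation}\label{eq:main}
S_{k,l}(D^2u):=\frac{S_k(D^2u)}{S_l(D^2u)}=g(x)\quad\text{in }\R^n,
\end{equation}
where $0\le l<k\le n$ and $g$ is positive and $\Z^n$-periodic. Here $S_m(A)$ is the $m$-th elementary symmetric function of the eigenvalues of $A$, and $S_0=1$. A $C^2$ function is $k$-admissible if $S_j(D^2u)>0$ for $1\le j\le k$.

The case $(k,l)=(n,0)$ is the Monge--Amp\`ere equation. By the theorem of J\"orgens, Calabi and Pogorelov \cite{Jorgens,Calabi,Pogorelov}, its entire convex solutions with constant source are quadratic. Caffarelli and Li extended this rigidity in two directions. In exterior domains, they obtained quadratic asymptotics and solved the Dirichlet problem \cite{CL03}. For a positive H\"older continuous periodic source, they proved that every entire convex solution is a quadratic polynomial plus a periodic function \cite{CL04}.

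The periodic theorem has proved very robust. Li and Lu \cite{LiLu} allowed measurable sources between two positive constants, and Jin, Li, Tran and Tu \cite{JLTT} allowed arbitrary nonzero periodic measures. Asymptotically periodic sources are treated in \cite{TZ,QB}. Related results for other fully nonlinear equations, under growth assumptions, appear in \cite{LiLiang,HuTu}.

For Hessian quotients, much of the corresponding theory is now available. Bao, Chen, Guan and Ji \cite{BCGJ} showed that entire convex solutions of $S_{n,l}(D^2u)=1$ with a quadratic lower bound are quadratic, and Cao and Jiang \cite{CaoJiang} removed the growth assumption. Qiu, Yan, Zhou and Zhu \cite{QYZZ} proved rigidity of semiconvex solutions when $k-l\le2$. In exterior domains, Liao and Bao \cite{LiaoBao} constructed classical solutions with any prescribed asymptotic Hessian for sources that tend to $1$ and satisfy an integral tail condition.

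It is natural to expect that the periodic theorem carries over as well. We prove that it does not, even for analytic sources and smooth convex solutions of quadratic growth. In fact, the leading term at infinity need not be quadratic. We measure this as follows.

\begin{definition}
The \emph{quadratic defect} of $u\in C(\R^n)$ at scale $R$ is
\[
\mathcal E_R(u):=R^{-2}\inf_P\,\sup_{B_R}|u-P|,
\]
where the infimum is over all polynomials of degree at most two.
\end{definition}

A quadratic polynomial plus a periodic function has $\mathcal E_R=O(R^{-2})$. For $\tau>0$ and $n\ge4$, set
\begin{equation}\label{eq:source}
g_\tau(x):=\Bigl[1+\tau\,(\sin^2\pi x_1+\sin^2\pi x_2)(\sin^2\pi x_3+\sin^2\pi x_4)\Bigr]^{-1}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $2\le l<k\le n$ and $k\ge4$. If $l\ge4$, let $\tau>0$ be arbitrary. If $l\in\{2,3\}$, let $\tau\ge\tau_0$, where $\tau_0$ is a sufficiently large constant depending only on $k$. Then \eqref{eq:main} with $g=g_\tau$ has a convex $k$-admissible solution $u\in C^\infty(\R^n)$ such that, for some constants $c,C>0$,
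\begin{equation}\label{eq:growth}
c\,(x_1^2+\dots+x_k^2)-C\le u(x)\le C|x|^2
\end{equation}
and
\begin{equation}\label{eq:defect}
\liminf_{R\to\infty}\mathcal E_R(u)>0.
\end{equation}
In particular, $u$ is not the sum of a quadratic polynomial and a periodic function.
\end{theorem}

When $k=n$, condition \eqref{eq:growth} is two-sided quadratic growth and $D^2u>0$ everywhere. For $g\equiv1$, such a solution would be quadratic by \cite{BCGJ}. Since $g_\tau\to1$ with all derivatives as $\tau\to0$, that rigidity is unstable.

\begin{corollary}\label{cor:unstable}
Let $4\le l<n$, $m\in\mathbb N$ and $\eta>0$. There is a real analytic periodic $g$ with $\|g-1\|_{C^m(\R^n)}<\eta$ for which $S_{n,l}(D^2u)=g$ has a smooth, strictly convex entire solution that has two-sided quadratic growth and satisfies \eqref{eq:defect}.
\end{corollary}

\begin{remark}
Outside a ball, the function in Theorem~\ref{thm:main} is a classical solution of an exterior Dirichlet problem with no asymptotic Hessian, even in an averaged sense. Thus the expansions of \cite{TZ,QB} have no general analogue for quotients either.
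\end{remark}

\begin{remark}
We do not decide the cases $l=1$ or $k\le3$, nor the case of small $\tau$ when $l\in\{2,3\}$. For $k<n$, our solution is independent of the last $n-k$ variables.
\end{remark}

The difference from the Monge--Amp\`ere equation is that $S_{k,l}$ has a finite limit when at most $l$ eigenvalues tend to $+\infty$. The source $g_\tau$ is maximal on two periodic families of affine subspaces of codimension two, which we call valleys. The equation on a valley constrains the Hessian along it, however large the transversal curvature is. Away from the valleys the source is smaller, and this allows the curvature to concentrate on them. At large scales, a function then behaves like a subsolution if it satisfies suitable inequalities in the two valley directions separately. These separate inequalities admit nonquadratic functions that are homogeneous of degree two.

The proof has two main ingredients. The first is an explicit subsolution built on such a function. It has cusps modeled on the singular solutions of Pogorelov and Urbas \cite{PogBook,Urbas}, and it contains periodic correctors as in Evans's perturbed test function method \cite{Evans}. It is a subsolution only outside a thin neighborhood of two planes. The second is a version of the moving plane method \cite{GNN}, applied to $u-|x|^2/2$, which supplies the missing lower bound in that neighborhood. As in \cite{LiaoBao}, the solution is obtained by exhaustion from bounded domains.

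Section~\ref{sec:construction} introduces a reduced equation in $\R^4$ and constructs the comparison functions. Section~\ref{sec:estimates} gives estimates on balls that are independent of the radius. Section~\ref{sec:entire} passes to the limit, returns to \eqref{eq:main}, and proves smoothness.

\section{The reduced operator and construction of sub- and supersolutions}\label{sec:construction}

From now on $X=(x,y)\in\R^2\times\R^2$, and
\[
s:=|x|,\qquad t:=|y|,\qquad r:=|X|,\qquad q(X):=\tfrac12r^2.
\]
For $x\in\R^2$, let $\chi(x):=\sin^2\pi x_1+\sin^2\pi x_2$ and $d(x):=\operatorname{dist}(x,\Z^2)$. Then $d<1$ and $4d^2\le\chi\le\pi^2d^2$. Let $G$ be the group generated by the sign changes of the four coordinates, the exchange $x_1\leftrightarrow x_2$, and the exchange $x\leftrightarrow y$. It permutes the coordinate axes transitively. Matrix norms are operator norms.

\subsection{The reduced operator}

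Fix $C_0\ge1$ and numbers $c_1,\dots,c_4\ge0$ with
\begin{equation}\label{eq:coefficients}
2c_1+c_2=1,\qquad c_3,c_4\le C_0.
\end{equation}
For positive definite $M\in\operatorname{Sym}(4)$ and $N\in\operatorname{Sym}(2)$, define
\[
\cH(M):=\sum_{j=1}^4c_jS_j(M^{-1}),\qquad
\cH_0(N):=c_1S_1(N^{-1})+c_2S_2(N^{-1}).
\]
Set $\cH(M):=+\infty$ if $M$ is not positive definite. Then $\cH$ is nonincreasing and continuous with values in $(0,\infty]$, and $\cH(aI)\to0$ as $a\to\infty$. Also $\cH_0(I)=1$ and $c_1+c_2\ge\frac12$. With an absolute constant $C$,
\begin{equation}\label{eq:taylor}
\begin{aligned}
\cH_0(I+E)&\le1-(c_1+c_2)\tr E+C|E|^2&&\text{for }|E|\le\tfrac12,\\
\cH_0(aI)&\le1/a&&\text{for }a\ge1.
\end{aligned}
\end{equation}

The reduced equation, with a large parameter $\Lambda$, is
\begin{equation}\label{eq:reduced}
\cH(D^2u)=h(X):=1+\Lambda\chi(x)\chi(y).
\end{equation}
It is $G$-invariant, and $h=1$ on the valleys $\{x\in\Z^2\}\cup\{y\in\Z^2\}$.

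We use viscosity solutions \cite{CIL}. A continuous function is a \emph{subsolution} if $\cH(D^2\phi)\le h$ wherever a $C^2$ function $\phi$ touches it from above. It is a \emph{supersolution} if $\cH(D^2\phi)\ge h$ wherever $\phi$ touches it from below. We call $w$ a \emph{strict subsolution at $X_0$} if some $C^2$ function $\phi$ touches $w$ from below at $X_0$ and $\cH(D^2\phi(X_0))<h(X_0)$. In that case, for any supersolution $u$, the difference $u-w$ cannot have a local minimum at $X_0$.

We write matrices in blocks corresponding to $(x,y)$:
\[
M=\begin{pmatrix}M_1&B\\B^T&M_2\end{pmatrix}.
\]

\begin{lemma}\label{lem:block}
If $M>0$, then $\cH(M)\ge\cH_0(M_2)$. If
\begin{equation}\label{eq:block-bounds}
M_1,M_2\ge\tfrac34I,\qquad |B|\le\tfrac14,
\end{equation}
then $M\ge\frac12I$ and
\begin{equation}\label{eq:block}
\cH(M)\le\cH_0(M_2)+\frac{C_1}{\lambda_{\min}(M_1)},
\end{equation}
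where $C_1$ depends only on $C_0$. Both statements hold with $M_1$ and $M_2$ interchanged.
\end{lemma}

\begin{proof}
Let $\Sigma:=M_1-BM_2^{-1}B^T$ and $J:=(I,\,-BM_2^{-1})$. Then
\[
M^{-1}=(0\oplus M_2^{-1})+J^T\Sigma^{-1}J.
\]
The last term is nonnegative, which gives the first statement. Under \eqref{eq:block-bounds}, we have $M\ge\frac12I$, $\Sigma\ge\frac89M_1$ and $|J|^2\le\frac{10}9$. The last term therefore has norm at most $2/\lambda_{\min}(M_1)$. Since $\sum_jc_jS_j$ is Lipschitz on matrices of norm at most $2$, \eqref{eq:block} follows.
\end{proof}

The next lemma turns two separate inequalities into a single one.

\begin{lemma}\label{lem:separate}
For every $\eta\in(0,1)$ there is $\Lambda_1=\Lambda_1(\eta,C_0)$ with the following property. Let $\Lambda\ge\Lambda_1$ and $d(x),d(y)>0$. Suppose that $M$ satisfies \eqref{eq:block-bounds} and
\[
\cH_0(M_1),\,\cH_0(M_2)\le1-\eta,\qquad
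M_1\ge\eta\,d(x)^{-1/2}I,\qquad M_2\ge\eta\,d(y)^{-1/2}I.
\]
Then $\cH(M)<h(X)$.
\end{lemma}

\begin{proof}
If $d(x)^{1/2}<\eta^2/C_1$ or $d(y)^{1/2}<\eta^2/C_1$, then \eqref{eq:block} gives $\cH(M)<1\le h$. Otherwise $h\ge16\Lambda(\eta^2/C_1)^8$. For large $\Lambda$, this exceeds $\cH(\frac12I)\ge\cH(M)$.
\end{proof}

\subsection{A periodic subsolution}

Fix
\[
\beta:=\tfrac1{100},\qquad \xi(x):=\chi(x)^{(1+\beta)/2}.
\]
Near the origin, $\xi$ is $|x|^{1+\beta}$ times a positive smooth function. Hence, with absolute constants,
\begin{equation}\label{eq:xi}
0\le\xi\le2,\qquad |D\xi|\le C,\qquad
D^2\xi\ge\bigl(c\,d^{\beta-1}-C\bigr)I\quad\text{on }\R^2\setminus\Z^2.
\end{equation}
At a point $x_0\in\Z^2$, the function $p|x-x_0|^2$ touches $\xi$ from below for every $p>0$.

\begin{lemma}\label{lem:periodic}
For every $\varepsilon\in(0,1)$ there are $\kappa'>0$ and $\Lambda_2=\Lambda_2(\varepsilon,C_0)$ such that, for $\Lambda\ge\Lambda_2$, the function
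\[
\psi:=\Bigl(1+\frac\varepsilon4\Bigr)q+\kappa'\bigl(\xi(x)+\xi(y)\bigr)
\]
is a strict subsolution at every point of $\R^4$.
\end{lemma}

\begin{proof}
Choose $\kappa'=\varepsilon/(8C)$, with $C$ as in \eqref{eq:xi}. Off the valleys, $D^2\psi$ is block diagonal, and
\[
M_1\ge\bigl(1+\tfrac\varepsilon8+c\kappa'd(x)^{\beta-1}\bigr)I,
\]
with the same bound for $M_2$ in terms of $d(y)$. Now apply \eqref{eq:taylor} and Lemma~\ref{lem:separate}. At a point of a valley, there are lower test functions with one diagonal block arbitrarily large and the other at least $(1+\frac\varepsilon8)I$. Then \eqref{eq:block} gives $\cH<1$.
\end{proof}

\subsection{A subsolution that is not asymptotically quadratic}

For $0<\varepsilon\le\frac12$, $0<\kappa\le\frac18$ and $K\ge1$, define
\[
W:=\varepsilon\,\frac{(st)^{1+\beta}}{r^{2\beta}},\qquad
\Phi:=W\Bigl(1+\kappa\frac{\xi(x)}{1+s^2}+\kappa\frac{\xi(y)}{1+t^2}\Bigr),\qquad
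\omega:=K+r^{1/8}.
\]
The function $W$ is homogeneous of degree two and vanishes on $\{x=0\}\cup\{y=0\}$. Moreover,
\begin{equation}\label{eq:Phi-size}
W\le\Phi\le\tfrac32W\le st.
\end{equation}

\begin{proposition}\label{prop:subsolution}
There are absolute constants $\kappa,\varepsilon$, and constants $K,\Lambda_3$ depending only on $C_0$, such that for $\Lambda\ge\Lambda_3$ the function $q+\Phi-\omega$ is a strict subsolution at every point of $\{\Phi>\omega\}$.
\end{proposition}

\begin{proof}
Fix a point with $\Phi>\omega$. By symmetry and \eqref{eq:Phi-size}, we may assume that $0<s\le t$, and then $t\ge1$. Put
\[
\theta:=\frac st,\qquad \mu:=\frac W{s^2},\qquad \delta:=\frac W{t^2}.
\]
Then
\begin{equation}\label{eq:mu-delta}
\tfrac12\varepsilon\theta^{\beta-1}\le\mu\le\varepsilon\theta^{\beta-1},\qquad
\tfrac12\varepsilon\theta^{1+\beta}\le\delta\le\varepsilon\theta^{1+\beta},\qquad
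\frac W{st}\le\varepsilon.
\end{equation}

\smallskip
\noindent\emph{Step 1. The Hessian.}
Let $\sigma:=s^2/r^2$ and $e:=1+\beta-2\beta\sigma$. The eigenvalues of $D_x^2W$ are
\[
e\mu\qquad\text{and}\qquad\bigl(e^2-e-4\beta\sigma(1-\sigma)\bigr)\mu.
\]
Their sum is at least $(1-3\beta)\mu$ for all $\sigma\in[0,1]$. If $\theta\le\frac1{100}$, both are at least $\frac\beta2\mu$. The same computation in $y$ gives $\tr D_y^2W\ge(1-3\beta)\delta$.

Since $r^{1/8}<\Phi\le\frac32W$, we have
\[
|D^2\omega|\le\frac18r^{-15/8}\le\frac3{16}\,\frac W{r^2},
\qquad \frac W{r^2}\le\delta=\theta^2\mu.
\]

For the correctors, observe that both $P=W$ and $P=W/(1+s^2)$ satisfy
\[
|D_x^iD_y^jP|\le CPs^{-i}t^{-j}\qquad\text{for }i+j\le2.
\]
Suppose that $d(x)>0$. By \eqref{eq:xi}, the Hessian of $W\xi(x)/(1+s^2)$ is at least
\[
c\,\frac{W}{1+s^2}\,d(x)^{\beta-1}\,(I\oplus0)
\]
plus a matrix whose $xx$, $xy$ and $yy$ blocks are bounded by $CW/s^2$, $CW/(st)$ and $CW/t^2$. If $d(x)=0$, this term is instead touched from below by $p|x-x_0|^2$ for every $p$, where $x_0$ is the $x$-component of our point. The other corrector is handled in the same way.

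Now fix $\kappa$ small. These estimates show that $q+\Phi-\omega$ has a lower test function whose Hessian is at least a matrix $M$ with
\[
M_1=(1+p_1)I+E_1,\qquad M_2=(1+p_2)I+E_2,\qquad |B|\le C\varepsilon.
\]
Here
\begin{equation}\label{eq:E}
\begin{gathered}
|E_1|\le C\mu,\qquad \tr E_1\ge\tfrac12\mu,\qquad
|E_2|\le C\delta,\qquad \tr E_2\ge\tfrac12\delta,\\
E_1\ge\tfrac\beta4\mu I\quad\text{if }\theta\le\tfrac1{100},
\end{gathered}
\end{equation}
and
\begin{equation}\label{eq:p}
p_1=c\,\frac{s^2}{1+s^2}\,\mu\,d(x)^{\beta-1},\qquad
p_2=c\,\frac{t^2}{1+t^2}\,\delta\,d(y)^{\beta-1}.
\end{equation}
If $d(x)=0$, then $p_1$ may be chosen arbitrarily large, and likewise for $p_2$. All constants so far are absolute. It remains to prove that $\cH(M)<h$.

\smallskip
\noindent\emph{Step 2. The two tangential inequalities.}
We have $\delta\le\varepsilon$ and $\mu\ge\varepsilon/2$. If $\theta\ge\frac1{100}$, we also have $\mu\le100\varepsilon$. Fix $\varepsilon$ small. Then \eqref{eq:block-bounds} holds, and \eqref{eq:taylor} and \eqref{eq:E} give
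\begin{equation}\label{eq:tangential}
\cH_0(M_1)\le1-c\varepsilon,\qquad
\cH_0(M_2)\le1-c\bigl(\delta+\min\{p_2,1\}\bigr).
\end{equation}
For the second inequality, first use monotonicity to replace $p_2$ by a small multiple of $\min\{p_2,1\}$.

If $d(x)=0$ or $d(y)=0$, choose the corresponding $p_i$ large. Then \eqref{eq:block} and \eqref{eq:tangential} give $\cH(M)<1$. We may therefore assume that $d(x),d(y)>0$. Constants may now depend on $C_0$, but not on $\Lambda$ or $K$ unless this is stated.

\smallskip
\noindent\emph{Step 3. The region near the plane $\{x=0\}$.}
For $\theta\le\frac1{100}$, we obtain from \eqref{eq:block}, \eqref{eq:E} and \eqref{eq:tangential} that
\begin{equation}\label{eq:cusp}
\cH(M)\le1-c\min\{p_2,1\}+\frac C{\mu+p_1}.
\end{equation}
By \eqref{eq:mu-delta}, $\mu\to\infty$ as $\theta\to0$. We can thus fix $\theta_0\le\frac1{100}$ so that the right side is less than $1$ whenever $\theta<\theta_0$ and $p_2\ge1$.

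Let $\theta<\theta_0$ and $p_2<1$. We claim that
\begin{equation}\label{eq:claim}
(\mu+p_1)\,\delta^{3/4}\,d(x)^{1/2}\ge c.
\end{equation}
By \eqref{eq:mu-delta},
\[
\mu\delta^{3/4}\ge c\,\theta^{(7\beta-1)/4}=c\,\theta^{-0.93/4}.
\]
If $s\ge\frac12$, then $p_1\ge c\mu\,d(x)^{-1/2}$, and \eqref{eq:claim} follows. If $s<\frac12$, then $d(x)=s$. In this case we use $\Phi>\omega$ again:
\[
(s/\theta)^{1/8}=t^{1/8}<\tfrac32W\le s^2\theta^{\beta-1}.
\]
Hence $s^{15/8}\ge\theta^{0.865}$, so $s^2\ge\theta^{0.923}$. This gives $s^{1/2}\ge\theta^{0.923/4}$, which proves \eqref{eq:claim}.

Since $t\ge1$, we have $p_2\ge c\delta\,d(y)^{\beta-1}$. Using $a+b\ge a^{3/4}b^{1/4}$ and $d(y)<1$, we find
\[
cp_2+\Lambda\chi(x)\chi(y)
\ge c\Lambda^{1/4}\delta^{3/4}d(x)^{1/2}d(y)^{\frac12-\frac34(1-\beta)}
\ge c\Lambda^{1/4}\delta^{3/4}d(x)^{1/2}.
\]
Together with \eqref{eq:cusp} and \eqref{eq:claim}, this yields
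\[
h-\cH(M)\ge\bigl(c\Lambda^{1/4}-C\bigr)\delta^{3/4}d(x)^{1/2}>0
\]
for large $\Lambda$.

\smallskip
\noindent\emph{Step 4. The remaining region.}
Set $K:=1/\theta_0$. If $\theta\ge\theta_0$, then $K<\Phi\le st\le s^2/\theta_0$, so $s\ge1$. Moreover, $\mu$ and $\delta$ are bounded below by a positive constant. By \eqref{eq:p} and \eqref{eq:tangential}, Lemma~\ref{lem:separate} applies with some $\eta=\eta(C_0)$.
\end{proof}

From now on, $\kappa$, $\varepsilon$ and $K$ are those of Proposition~\ref{prop:subsolution}, and we assume that
\begin{equation}\label{eq:Lambda}
\Lambda\ge\Lambda_0(C_0):=\max\{\Lambda_2(\varepsilon,C_0),\Lambda_3\}.
\end{equation}

\subsection{A supersolution and solvability on balls}

Let $\{a\}$ denote the fractional part of $a$. For $R>2$, set
\[
\Psi_R(x):=\sum_{i=1}^2\Bigl(R|x_i|+\tfrac12\{x_i\}\bigl(1-\{x_i\}\bigr)\Bigr),\qquad
\overline u_R:=q+\min\{\Psi_R(x),\Psi_R(y)\}.
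\]
The function $\overline u_R$ is continuous and $G$-invariant. By \eqref{eq:Phi-size},
\begin{equation}\label{eq:upper-data}
\overline u_R(0)=0,\qquad
\overline u_R-q\ge R\min\{s,t\}\ge\Phi\quad\text{in }\overline B_R.
\end{equation}

\begin{lemma}\label{lem:supersolution}
The function $\overline u_R$ is a supersolution of \eqref{eq:reduced}.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider a function $\phi$ with $D^2\phi>0$ that touches $q+\Psi_R(x)$ from below. The latter function is affine in $x_i$ between consecutive integers. The touching point therefore has $x\in\Z^2$, and $h=1$ there. Since $D_y^2\phi\le I$, Lemma~\ref{lem:block} gives $\cH(D^2\phi)\ge\cH_0(I)=1$.
\end{proof}

Let $\mathcal F_R$ be the family of convex subsolutions $w$ in $B_R$ with $w\le\overline u_R$, and define
\[
u_R:=\sup_{w\in\mathcal F_R}w.
\]

\begin{proposition}\label{prop:perron}
The function $u_R$ is a convex $G$-invariant solution of \eqref{eq:reduced} in $B_R$. It extends continuously to $\overline B_R$, with $u_R=\overline u_R$ on $\partial B_R$.
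\end{proposition}

\begin{proof}
For $X_0\in\partial B_R$ and $\eta>0$, consider
\[
w(X):=\overline u_R(X_0)-\eta+a\bigl(|X|^2-R^2+2X_0\cdot(X-X_0)\bigr).
\]
In $B_R$ we have $w\le\overline u_R(X_0)-\eta-a|X-X_0|^2$, and $D^2w=2aI$. Thus $w\in\mathcal F_R$ for large $a$. This shows that $\mathcal F_R$ is nonempty and that the boundary values are attained.

The supremum $u_R$ is convex, hence continuous, and it is a subsolution. It is $G$-invariant because the family is. Suppose that a quadratic polynomial $\phi$ touches $u_R$ strictly from below at $X_0\in B_R$, with $\cH(D^2\phi)<h(X_0)$. By Lemma~\ref{lem:supersolution}, $u_R(X_0)<\overline u_R(X_0)$. For small $\eta>0$, replace $u_R$ near $X_0$ by $\max\{u_R,\phi+\eta\}$. This produces a larger element of $\mathcal F_R$, a contradiction. Hence $u_R$ is a supersolution.
\end{proof}

\section{Uniform estimates on expanding balls}\label{sec:estimates}

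Write $v_R:=u_R-q$. We need bounds for $u_R-u_R(0)$ that do not depend on $R$. Proposition~\ref{prop:subsolution} gives no information on $\{\Phi\le\omega\}$, so we first bound $v_R$ from below by another method.

\subsection{The reflection estimate}

The polynomial $q$ is not invariant under the reflections that preserve $h$. However, it changes only by an affine function, which does not affect the equation.

\begin{lemma}\label{lem:reflection}
In $B_R$, we have $v_R\ge v_R(0)-\frac12$.
\end{lemma}

\begin{proof}
Let $X^*:=(1-x_1,x_2,y)$ and $D:=B_R\cap\{x_1\ge\frac12\}$. If $X\in D$, then $X^*\in B_R$ and $h(X^*)=h(X)$. Define on $D$
\[
u^*(X):=q(X)+v_R(X^*)=u_R(X^*)+x_1-\tfrac12.
\]
This function is convex, is a subsolution in the interior of $D$, and equals $u_R$ on $\{x_1=\frac12\}$. Since $\Psi_R(1-x_1,x_2)\le\Psi_R(x)$ for $x_1\ge\frac12$, we also have $u^*\le\overline u_R$.

Let $\widetilde u$ equal $\max\{u_R,u^*\}$ in $D$ and $u_R$ in $B_R\setminus D$. It is continuous, and it is a convex subsolution on each side of the hyperplane $\{x_1=\frac12\}$. At every point of that hyperplane, the convex subsolution $u_R$ touches $\widetilde u$ from below. Hence $\widetilde u$ is a convex subsolution in all of $B_R$. Thus $\widetilde u\in\mathcal F_R$, and maximality gives
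\[
v_R(X^*)\le v_R(X)\qquad\text{for }X\in D.
\]

By $G$-invariance, the same holds for every coordinate and either sign. Finitely many such reflections move any point of $B_R$ into $[-\frac12,\frac12]^4$ without increasing $v_R$. On this cube, $q\le\frac12$. Finally, $u_R\ge u_R(0)$ because $u_R$ is convex and even.
\end{proof}

\subsection{Two-sided growth estimates}

\begin{proposition}\label{prop:estimates}
There is $C=C(C_0)$ such that, for all $R>2$,
\begin{align}
u_R-u_R(0)&\ge q-\tfrac12+(\Phi-\omega)_+&&\text{in }B_R,\label{eq:lower}\\
u_R-u_R(0)&\le Cr^2&&\text{in }B_{R/4}.\label{eq:upper}
\end{align}
\end{proposition}

\begin{proof}
Let $m:=\min_{\overline B_R}v_R$. By \eqref{eq:upper-data}, we have $m\le v_R(0)\le0$, and so $v_R-m\ge\Phi$ on $\partial B_R$. Suppose that $v_R-m-\Phi+\omega$ has a negative minimum. It is attained at an interior point, and $\Phi>\omega$ there because $v_R\ge m$. This contradicts Proposition~\ref{prop:subsolution}. Therefore $v_R\ge m+(\Phi-\omega)_+$. Lemma~\ref{lem:reflection} now gives \eqref{eq:lower}.

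For the upper bound, let $Y\in B_R$. The convex hull of the $G$-orbit of $Y$ contains the points $\pm|Y|_\infty e_i$ for $1\le i\le4$. It therefore contains $\overline B_{|Y|/4}$. By convexity and invariance,
\[
\max_{\overline B_\rho}u_R\le\min_{\partial B_{4\rho}}u_R
\qquad\text{for }4\rho<R.
\]
Choose $a=a(C_0)$ with $\cH(aI)<1$. Then $u_R-aq$ has no interior local minimum, so
\[
\min_{\partial B_{4\rho}}u_R\le u_R(0)+8a\rho^2.
\]
These two inequalities prove \eqref{eq:upper}.
\end{proof}

\section{Entire solutions, regularity, and behavior at infinity}\label{sec:entire}

\subsection{The entire solution of the reduced equation}

\begin{proposition}\label{prop:entire}
Assume \eqref{eq:coefficients} and \eqref{eq:Lambda}. Then \eqref{eq:reduced} has a convex $G$-invariant solution $u$ in $\R^4$ such that $u(0)=0$,
\begin{equation}\label{eq:entire-bounds}
q-\tfrac12+(W-\omega)_+\le u\le Cr^2,
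\end{equation}
and $\liminf_{R\to\infty}\mathcal E_R(u)>0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:estimates}, the convex functions $u_R-u_R(0)$ are locally uniformly bounded. A subsequence converges locally uniformly to a convex $G$-invariant function $u$ with $u(0)=0$. The limit satisfies \eqref{eq:entire-bounds}, and it solves \eqref{eq:reduced} by stability of viscosity solutions.

Suppose that $\mathcal E_{R_j}(u)\to0$ for some sequence $R_j\to\infty$. After averaging over $G$, the approximating polynomials are $G$-invariant, hence of the form $a_jq+b_j$. Evaluation at the origin shows that $b_j=o(R_j^2)$. Thus
\[
u=a_jq+o(R_j^2)\qquad\text{in }\overline B_{R_j}.
\]
On $\{s=t\}$ we have $W=2^{-\beta}\varepsilon q$. It follows from \eqref{eq:entire-bounds} that $a_j\ge1+\varepsilon/2$ for large $j$.

Let $\psi$ be the function in Lemma~\ref{lem:periodic}. For large $j$, we have $u-\psi>0$ on $\partial B_{R_j}$, whereas $u(0)-\psi(0)=0$. Hence $u-\psi$ has an interior minimum in $B_{R_j}$. This contradicts Lemma~\ref{lem:periodic}.
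\end{proof}

\subsection{Interior regularity}

We use two known results for $S_{k,l}(D^2w)=g$ in dimension $k$, where $1\le l<k$ and $g$ is smooth and positive.
\begin{enumerate}
\item[(T)] In a ball, for any smooth boundary values, the Dirichlet problem has a smooth solution with positive definite Hessian (Trudinger \cite{Trudinger}).
\item[(LT)] Let $w$ be a smooth convex solution, and let $\ell$ be its tangent plane at $Z_0$. Suppose that the section $\{w<\ell+1\}$ is compactly contained in the domain. Then $|D^2w(Z_0)|$ is bounded in terms of $k$, $l$, $\inf g$, $\|g\|_{C^2}$, the diameter of the section, and the $C^1$ norm of $w$ on it. This is a special case of the Pogorelov type estimate of Lu and Tsai \cite{LuTsai}. For $l\ge k-2$, it also follows from Lu's interior estimate \cite{Lu}.
\end{enumerate}

\begin{lemma}\label{lem:regularity}
Let $g\in C^\infty(\R^k)$ be positive and $1\le l<k$. Let $U$ be a convex viscosity solution of $S_{k,l}(D^2U)=g$ in $\R^k$ with $U(Z)\ge c|Z|^2-C$ for some $c>0$. Then $U$ is smooth and $D^2U>0$.
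\end{lemma}

\begin{proof}
Fix $\rho_0>0$ and let $\rho>2\rho_0$ be large. By (T), there are smooth convex solutions $U_j$ in $B_\rho$ with $|U_j-U|\le1/j$ on $\partial B_\rho$. For $0<\eta<1$,
\[
S_{k,l}\bigl((1\pm\eta)D^2U_j\bigr)=(1\pm\eta)^{k-l}g.
\]
Hence $U-(1+\eta)U_j$ has no interior minimum, and $U-(1-\eta)U_j$ has no interior maximum. Letting $\eta\to0$ gives $|U_j-U|\le1/j$ in $B_\rho$.

By convexity, the gradients $DU_j$ are bounded on $B_{\rho_0}$, independently of $j$ and $\rho$. The quadratic lower bound then shows that, for $\rho$ large, all sections of height one based at points of $B_{\rho_0}$ lie in $B_{\rho/2}$. The gradients are uniformly bounded there as well. By (LT), the Hessians $D^2U_j$ are uniformly bounded in $B_{\rho_0}$.

Since $S_k(D^2U_j)=gS_l(D^2U_j)$, Maclaurin's inequality bounds $\det D^2U_j$ from below in $B_{\rho_0}$. The Hessians therefore lie in a compact subset of the positive cone. On that cone, $S_{k,l}^{1/(k-l)}$ is concave and elliptic. The Evans--Krylov and Schauder estimates \cite{CC} give smooth local convergence to $U$.
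\end{proof}

\subsection{Return to the Hessian quotient equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first work in $\R^k$, with variables $Z=(X,\zeta)\in\R^4\times\R^{k-4}$. Put
\[
b_j:=\binom{k-4}{k-l-j},\qquad 0\le j\le4,
\]
where binomial coefficients outside the usual range are zero. Then $b_2=1$ if $l=2$, and $b_1\ge1$ if $l\ge3$. Moreover, $b_0\ge1$ if $l\ge4$, while $b_0=0$ if $l\le3$.

For $0<\gamma\le1$, let
\[
N:=2b_1\gamma+b_2\gamma^2,\qquad c_j:=b_j\gamma^j/N\quad(1\le j\le4).
\]
Since $N\ge\gamma^2$, condition \eqref{eq:coefficients} holds with $C_0=2^k$, uniformly in $\gamma$. For a positive definite $k\times k$ matrix $A$, we have $S_l(A)/S_k(A)=S_{k-l}(A^{-1})$. Consequently, for positive definite $M\in\operatorname{Sym}(4)$,
\begin{equation}\label{eq:lift}
\frac1{S_{k,l}(\gamma^{-1}M\oplus I_{k-4})}
=\sum_{j=0}^4b_j\gamma^jS_j(M^{-1})=b_0+N\cH(M).
\end{equation}

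Set $\tau_0:=\Lambda_0(2^k)$ and
\[
\Lambda:=\tau\,\frac{b_0+N}{N}.
\]
If $l\in\{2,3\}$, take $\gamma=1$, so that $\Lambda=\tau\ge\tau_0$. If $l\ge4$, then $\Lambda\to\infty$ as $\gamma\to0$, and we choose $\gamma$ so that $\Lambda\ge\tau_0$. In both cases \eqref{eq:Lambda} holds, and
\begin{equation}\label{eq:source-identity}
b_0+Nh=\frac{b_0+N}{g_\tau}.
\end{equation}

Let $u$ be given by Proposition~\ref{prop:entire}, and define
\[
U(X,\zeta):=\gamma^{-1}u(X)+\tfrac12|\zeta|^2.
\]
We claim that $U$ is a viscosity solution of $S_{k,l}(D^2U)=g_\tau/(b_0+N)$. Let $\phi$ be a quadratic polynomial with $D^2\phi>0$ that touches $U$ from below. After decreasing $D^2\phi$ slightly, we may assume that $\phi-\frac12|\zeta|^2$ is strictly concave in $\zeta$. Then
\[
\widehat\phi(X):=\max_\zeta\bigl(\phi(X,\zeta)-\tfrac12|\zeta|^2\bigr)
\]
touches $\gamma^{-1}u$ from below, and $D^2\phi\le D^2\widehat\phi\oplus I$. By \eqref{eq:lift}, \eqref{eq:source-identity} and monotonicity, $S_{k,l}(D^2\phi)\le g_\tau/(b_0+N)$ at the touching point. Test functions from above are treated in the same way, with a minimum in place of the maximum. This proves the claim.

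By \eqref{eq:entire-bounds} and Lemma~\ref{lem:regularity}, the function $U$ is smooth and $D^2U>0$. Hence $(b_0+N)^{1/(k-l)}U$ solves \eqref{eq:main} in $\R^k$ with source $g_\tau$, and it satisfies \eqref{eq:growth}. Restriction to $\{\zeta=0\}$ and Proposition~\ref{prop:entire} give \eqref{eq:defect}.

If $k<n$, extend this function to $\R^n$ independently of the last $n-k$ variables. This leaves $S_1,\dots,S_k$ unchanged. The extension is therefore a convex $k$-admissible solution satisfying \eqref{eq:growth} and \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unstable}]
Apply Theorem~\ref{thm:main} with $k=n$ and with $\tau$ so small that $\|g_\tau-1\|_{C^m(\R^n)}<\eta$.
\end{proof}

\end{document}
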